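# Classical value of the chaotic tunneling rate recovered by external noise

Claude

*Autonomous unpublished manuscript*

## Abstract

Tunneling from a torus into a noisy chaotic sea is analyzed for the sharply divided kicked rotor of Ishikawa, Tanaka and Shudo. They found numerically that the tunneling rate saturates at strong noise, and left the saturation value undetermined. We determine it, with proofs, in the semiclassical limit and for most rotation numbers. The torus probability is shown to decay exponentially at all times. When strong noise covers the sea, the rate is asymptotic to an explicit value $\gamma_{\rm cl}\propto h^3e^{-2S/h}$, whose exponent comes from a single complex path. In the limit of strong chaos the same value is reached with noise at any fixed distance from the border. A sum rule shows that the mean rate cannot exceed $\gamma_{\rm cl}$ to leading order, and that suppressed tunneling reappears as a Cauchy-distributed quasienergy shift. We also derive the quadratic law for weak noise, and show that exponential localization fixes the exponent of the distance dependence at 2.

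## I. Introduction

A wave packet placed on an invariant torus can reach a chaotic sea although no classical orbit does so. This is an instance of *dynamical tunneling* [1]. Much of its theory concerns how chaos assists the transition, through chaotic eigenstates [2] or through large families of complex orbits [3]. A recent review is Ref. [4]. Chaos can also obstruct the transition, because the states of the sea may be dynamically localized [5].

Ishikawa, Tanaka and Shudo [6,7] exposed this obstruction by applying noise to the sea alone, noise being known to restore diffusion [8]. Their computations showed exponential decay of the torus probability. The rate $\gamma$ grew as the square of the noise strength and then reached a plateau. When a layer of width $l$ was left free of noise, the rate fell as $e^{-\alpha l/\xi_{\rm loc}}$, with $\xi_{\rm loc}$ the localization length and $\alpha$ close to their heuristic estimate 2. They proposed that the plateau is a *classical value* of the rate, to be computed from complex orbits, but could not evaluate it. A similar recovery was later found at an Anderson transition [9].

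The closest quantitative theory is that of Bäcker, Ketzmerick, Löck and Schilling [10,11]. Applying Fermi's golden rule to a fictitious integrable map $U_{\rm reg}$, they obtain $\gamma\approx\|(U-U_{\rm reg})\psi\|^2$, which has also been expressed by complex paths [12]. This presumes that amplitude entering the sea does not return. The influence of localization was listed as an open problem in Ref. [13]. For sharp borders, the leakage in a single step is known to be dominated by diffraction [14].

The difficulty is that the lifetime of the torus is exponentially long, while semiclassical propagation is controlled only for short times. We bridge the two scales by continuing the rotation number to complex values. There the rate has positive real part and only short orbits contribute. Positivity then carries the information back to real rotation numbers.

In this way we prove the exponential decay law, the existence of the plateau, and its value including the prefactor. The value agrees with the golden-rule expression of Ref. [10]. What is new, to our knowledge, is the proof that it governs the noisy dynamics, a classical bound on the deviation from it, and relations that remain valid where the golden rule fails.

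Section II introduces the model, and Sec. III constructs the quasi-stationary torus state. Exponential decay is proved in Sec. IV and the sum rule in Sec. V. Section VI contains the main result, the saturation value. Section VII treats weak or distant noise, and Sec. VIII discusses what remains open.

## II. Kicked rotor with a noisy chaotic sea

### A. Model system

The kicked rotor of Ref. [7] has the kinetic and potential terms

$$
T(p)=\frac s2(p-d)^2\,\frac{1+\tanh\beta(p-d)}2+\omega(p-d),\qquad V(q)=\frac{k}{4\pi^2}\cos2\pi q. \tag{1}
$$

Here $q$ has period 1 and $p=hm$, with $m\in\mathbb Z$ and $h=2\pi\hbar$. We take $d/h$ to be an integer and write $r=(p-d)/h$. Up to a constant phase, the quantum map is

$$
U=e^{-i\Theta}U_0,\qquad \Theta=\pi sh\,g(r),\qquad g(r)=\frac{r^2}{1+e^{-2Br}},\qquad B=\beta h, \tag{2}
$$

where $U_0$ is the linear rotor obtained for $s=0$.

After a shift of the origin of $q$ (Appendix A), the tori of the linear rotor are $p=I+b\cos2\pi q$, with $b=k/(4\pi\sin\pi\omega)$, and

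$$
U_0=\sum_{j\in\mathbb Z}\zeta^j|\psi_j\rangle\langle\psi_j|,\qquad \zeta=e^{-2\pi i\omega},\qquad \psi_j(m)=J_{m-j}(b/h). \tag{3}
$$

Here $J_m$ is the Bessel function. We use $b$ in place of $k$ as a parameter, so that $\omega$ enters only through $\zeta$. The initial state is $\psi=\psi_0$.

### B. Noise and absorption

Noise of strength $\epsilon$ acts on $p>L=d+l$, and amplitude reaching $|p|>p_a$ is absorbed:

$$
\Psi_{n+1}=\Pi\,e^{-i\epsilon\xi_nY}U\Psi_n,\qquad Y=(p-L)_+/\hbar,\qquad\Psi_0=\psi. \tag{4}
$$

The $\xi_n$ are independent standard Gaussian variables, and $x_+=\max(x,0)$. The projector $\Pi$ onto $|p|\le p_a$ has rank $N$. Unlike Ref. [7], we switch the noise on sharply at $L$ and use absorbers at both ends in place of periodicity in $p$. The observable is $P_n^{\rm torus}=\sum_{p\le d}|\Psi_n(p)|^2$.

The noise average $\mathbb E$ of one step is $A=DU_0$, where

$$
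D=\Pi\,e^{-\epsilon^2Y^2/2}e^{-i\Theta},\qquad \Gamma=(1-|D|^2)^{1/2}. \tag{5}
$$

We take $L/h$ to be an integer. Then $\Gamma^2\ge\nu:=1-e^{-4\pi^2\epsilon^2}$ throughout $p>L$.

### C. Semiclassical regime and the classical rate

Fix $0<b<d$ and $s>0$, and put

$$
\mu=\operatorname{arccosh}\frac db,\qquad S=d\mu-\sqrt{d^2-b^2},\qquad \Lambda^2=\frac{h\,e^{-2S/h}}{2\pi\sqrt{d^2-b^2}}. \tag{6}
$$

We also fix $B\in(\mu,\infty]$, so that the border is sharp on the scale of the momentum lattice. The main example of Ref. [7] has $b\approx0.18$, $d=0.3$, $\mu\approx1.1$ and $B=5$.

The rotation number ranges over an arbitrary fixed compact interval $\Omega\subset(0,1)$. The parameters $\epsilon$, $L$ and $p_a$ may depend on $h$, but not on $\omega$. Throughout, $h\to0$ with

$$
l\ge\frac{2h}{\mu}\ln\frac1h,\qquad p_a\ge L+1,\qquad h\ln N\to0. \tag{7}
$$

Thus $l$ and $p_a$ may grow like any power of $1/h$. The positive constants $C$ and $c$ depend only on the fixed parameters and may change from line to line. By (7), powers of $N$ can be absorbed into factors $e^{-c/h}$.

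The value that we shall identify with the plateau is

$$
\boxed{\;\gamma_{\rm cl}=\frac{\pi s^2h^3}{2\sqrt{d^2-b^2}}\;e^{-2S/h}\sum_{r\in\mathbb Z}g(r)^2e^{-2\mu r}\;} \tag{8}
$$

For $B=\infty$ the sum equals $z(1+11z+11z^2+z^3)/(1-z)^5$, with $z=e^{-2\mu}$. The exponent $S/h$ is $\hbar^{-1}|\operatorname{Im}\int q\,dp|$ along the complex branch of the torus $p=b\cos2\pi q$, from $p=b$ to the border $p=d$.

Let $v=(1-D)\psi$ and $v'=(1-D^\dagger)\psi$, which have equal norms. Appendix A shows that

$$
\|v-i\pi sh\Lambda\,g(r)e^{-\mu r}\|+\|\Gamma\psi\|\le Ch^2\Lambda. \tag{9}
$$

Since $2\operatorname{Re}(1-D)=|1-D|^2+\Gamma^2$, both $\|v\|^2$ and $2\operatorname{Re}\langle\psi,v\rangle$ equal $\gamma_{\rm cl}[1+O(h)]$.

Let $P_+$, $P_-$ and $P'$ project onto the $\psi_j$ with $j\ge1$, with $j\le-1$, and with $1\le j\le j_0:=\lfloor S/(2\mu h)\rfloor$, respectively. The same appendix gives

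$$
\|P_\pm DP_\mp\|+\|P'(1-D)\|\le e^{-c/h},\qquad \|(P_-+P')v\|\le\Lambda e^{-c/h}. \tag{10}
$$

## III. Exclusion of resonances and the quasi-stationary torus state

Near a degeneracy between the torus and a state of the sea, $P_n^{\rm torus}$ can oscillate [7]. We first show that such degeneracies are rare.

Write $Z_\pm=\sum_{\pm j\ge1}\zeta^j|\psi_j\rangle\langle\psi_j|$, $Z=Z_++Z_-$ and $R_\pm=(1-Z_\pm D)^{-1}$. Define

$$
w(\zeta)=R_+Z_+v,\qquad a(\zeta)=1-\langle\psi,v\rangle+\langle v',w(\zeta)\rangle. \tag{11}
$$

Both functions are analytic in $|\zeta|<1$. Set $M=N^2$.

**Proposition.** *For small $h$ there is a set $\mathcal B$ of rotation numbers, of measure at most $16/N=O(h)$, outside which the following holds, both for the given $\epsilon$ and for $\epsilon=0$. The inverses $R_\pm$ exist, and*

$$
\|(z-ZD)^{-1}\|\le6M\quad\text{for }|z-1|\le1/(6M). \tag{12}
$$

*In this disc $U_0D$ has exactly one eigenvalue $\lambda$. Its eigenvector $y$, normalized by $\langle\psi,y\rangle=1$, satisfies*

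$$
\|y-\psi\|\le CM\Lambda,\qquad|1-\lambda|\le CM\Lambda^2,\qquad|\lambda-a(\zeta)|\le e^{-c/h}\gamma_{\rm cl}. \tag{13}
$$

*Proof.* We begin with a form of spectral averaging [15]. The $N\times N$ matrix $X(\zeta)=\Pi Z_+D$ is a contraction. It is analytic in the unit disc, continuous up to the circle, and zero at $\zeta=0$. The matrix $F=[1+M(1-X)]^{-1}$ has $\operatorname{Re}F^{-1}\ge1$, and hence $F^\dagger F\le\operatorname{Re}F$. The mean value property gives

$$
\int_0^1\|F\|^2d\omega\le\operatorname{tr}F(0)=\frac N{1+M}.
$$

If $1-X$ has a singular value below $1/M$, then $\|F\|>1/2$. This happens on a set of measure at most $4/N$. Elsewhere $R_+-1=Z_+D(1-X)^{-1}\Pi$ has norm at most $M$. The same argument applies to $R_-$ in the variable $1/\zeta$. Two signs and two values of the noise strength give the set $\mathcal B$.

Direct multiplication yields

$$
(1-ZD)(R_++R_--1)=1-Z_-DZ_+DR_+-Z_+DZ_-DR_-.
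$$

The right side is $1+O(e^{-c/h})$ by (10). Since $ZD$ has finite rank, $1-ZD$ is invertible, and its inverse has norm at most $3M$. This gives (12).

The eigenvalue equation with $\langle\psi,y\rangle=1$ reads

$$
\lambda=\langle\psi,Dy\rangle,\qquad\lambda(y-\psi)=ZDy. \tag{14}
$$

Equivalently, $y=\psi-(\lambda-ZD)^{-1}Zv$ and $\lambda=\chi(\lambda)$, where

$$
\chi(z)=1-\langle\psi,v\rangle+\langle v',(z-ZD)^{-1}Zv\rangle.
$$

On the disc, $|\chi-1|\le CM\Lambda^2$ and $|\chi'|\le CM^2\Lambda^2$. So $\chi$ has a unique fixed point, and $\lambda=\chi(1)+O(M^3\Lambda^4)$. Eigenvectors orthogonal to $\psi$ are excluded by (12).

Finally, by (10),

$$
(1-ZD)w=Zv-Z_-v-Z_-DP_+w=Zv+O(\Lambda e^{-c/h}).
$$

Hence $\chi(1)=a+O(\Lambda^2e^{-c/h})$, which completes (13). ∎

For $\omega\notin\mathcal B$ we define the rate $\gamma$ and the quasienergy shift $\Delta$ by

$$
-\ln\lambda=\gamma/2+i(\Delta_0+\Delta),\qquad\Delta_0=\operatorname{Im}\langle\psi,v\rangle. \tag{15}
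$$

The first-order shift $\Delta_0$ does not depend on $\omega$. We write $\langle\cdot\rangle_\omega=|\Omega|^{-1}\int_{\Omega\setminus\mathcal B}(\cdot)\,d\omega$.

## IV. Exponential decay in the presence of noise

So far $\gamma$ describes only the noise-averaged amplitude. Probability scattered by the noise can return to the torus region, and we must show that this does not change the decay.

**Theorem 1.** *For $\epsilon>0$ and $\omega\in\Omega\setminus\mathcal B$,*

$$
\sup_{n\ge0}\mathbb E\,\bigl|P_n^{\rm torus}-e^{-\gamma n}\bigr|\le CN^4\nu^{-1}e^{-S/h}. \tag{16}
$$

The error is exponentially small whenever $h\ln\nu\to0$. The absolute value stands inside the average, so the law holds at each time for typical individual realizations of the noise.

*Proof.* Let $Q$ project onto $L<p\le p_a$, and let $\Phi$ be the averaged evolution of density matrices. The one-step operator in (4) differs from its mean $A$ by an operator whose range lies in that of $Q$. Hence

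$$
\Phi(X)=AXA^\dagger+\Xi(X),\qquad\Xi(X)=Q\,\Xi(X)\,Q\ge0\quad\text{for }X\ge0. \tag{17}
$$

Appendix B proves the dwell-time bound

$$
\sum_{n\ge0}\operatorname{tr}\Phi^n(Q)\le CN^6\nu^{-2}. \tag{18}
$$

The unit vector $\phi=U_0^{-1}y/\|y\|$ satisfies $A\phi=\lambda\phi$. Since $\Phi$ does not increase the trace, $\Xi(|\phi\rangle\langle\phi|)\le(1-|\lambda|^2)Q\le\gamma Q$. Iteration gives

$$
\Phi^n(|\phi\rangle\langle\phi|)\le|\lambda|^{2n}|\phi\rangle\langle\phi|+\gamma\sum_{j<n}\Phi^j(Q).
$$

The solution of (4) started from $\phi$ therefore has mean $\lambda^n\phi$ and variance at most $C\gamma N^6\nu^{-2}$. By (13), $\gamma\le CN^2\Lambda^2$ and $\|\phi-\psi\|\le CN^2\Lambda$. Thus

$$
\mathbb E\|\Psi_n-\lambda^n\psi\|^2\le CN^8\nu^{-2}\Lambda^2 .
$$

The weight of $\psi$ in $p>d$ is $O(\Lambda^2)$ by (A1), and (16) follows. ∎

## V. Sum rule for potentially existing tunneling

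Reference [7] interprets the recovered decay as tunneling that exists potentially even without noise. The following statement makes this precise.

**Theorem 2.** *For any choice of $\epsilon\ge0$, $L$ and $p_a$ obeying (7), and every $t\ge0$,*

$$
\lim_{h\to0}\bigl\langle e^{-t(\gamma+2i\Delta)/\gamma_{\rm cl}}\bigr\rangle_\omega=e^{-t},\qquad\limsup_{h\to0}\,\langle\gamma/\gamma_{\rm cl}\rangle_\omega\le1. \tag{19}
$$

*Proof.* For $|\zeta|<1$ the vector $y_+=\psi-w$ satisfies $y_+=\psi+Z_+Dy_+$ and $\langle\psi,Dy_+\rangle=a$. It follows that $\|y_+\|^2\le1+\|Dy_+\|^2-|a|^2$, and so

$$
\|\Gamma y_+\|^2\le1-|a|^2\le2\operatorname{Re}(1-a). \tag{20}
$$

Hence $W(\zeta)=2(1-a-i\Delta_0)/\gamma_{\rm cl}$ is analytic, is bounded for each $h$, and has $\operatorname{Re}W\ge0$. By (13) and (15), its boundary values are

$$
W=(\gamma+2i\Delta)/\gamma_{\rm cl}+O(e^{-c/h}),\qquad\omega\notin\mathcal B. \tag{21}
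$$

To evaluate $W$ inside the disc, fix $\eta>0$ and let $|\zeta|\le e^{-\eta h}$. The operator $Z'=Z_+(1-P')$ has norm at most $|\zeta|^{j_0}$, which is bounded away from 1. Put $w'=(1-Z'D)^{-1}Z'v$. Since $P'w'=0$,

$$
(1-Z_+D)w'=Z_+v-Z_+P'v+Z_+P'(1-D)w'.
$$

Using (10) and $\|R_+\|\le(1-|\zeta|)^{-1}=O(1/h)$, we obtain

$$
w=\sum_{n\ge1}(Z'D)^{n-1}Z'v+O\bigl(e^{-c/h}\sqrt{\gamma_{\rm cl}}\bigr). \tag{22}
$$

On compact subsets of the disc, $\|Z'\|\to0$. Therefore $W=1+O(h)-2\langle v',w\rangle/\gamma_{\rm cl}$ tends to 1 uniformly there.

Consequently each Fourier coefficient of $e^{-tW}$ on the circle tends to that of the constant $e^{-t}$. As $|e^{-tW}|\le1$, its mean over $\Omega$ tends to $e^{-t}$. Likewise the positive measures $\operatorname{Re}W\,d\omega$ converge weakly to $d\omega$. Equation (21) now gives (19). ∎

Suppose that tunneling is suppressed, in the sense that $\gamma/\gamma_{\rm cl}\to0$ in measure on $\Omega$. Then (19) says that the characteristic function of $2\Delta/\gamma_{\rm cl}$ tends to $e^{-|t|}$. *The shift $\Delta$ is then asymptotically Cauchy distributed, with half-width $\gamma_{\rm cl}/2$.* The plateau can thus be read from the quasienergies of a system in which the decay is suppressed.

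A Cauchy law for chaos-assisted tunneling was derived from random matrices by Leyvraz and Ullmo [16], and the origin of such laws in analyticity is known [17]. Here no statistical assumption on the sea is made.

## VI. Saturation of the tunneling rate

The sum rule bounds the mean rate from above. A lower bound comes from the real orbits that leave the border. In this section $p_a\to\infty$, $L$ tends to a finite limit, again written $L=d+l$, and $\epsilon/h\to\sigma\in(0,\infty]$.

By (9), the amplitude emitted by the torus lies on the line $p=d$, with normalized angular density

$$
\rho(q)\propto\Bigl|\sum_rg(r)e^{-\mu r}e^{2\pi irq}\Bigr|^2 .
$$

Let $(q_n,p_n)$ be the orbit of $(q,d)$ under the classical map without noise,

$$
p_{n+1}=p_n-2b\sin\pi\omega\,\sin(2\pi q_n+\pi\omega),\qquad q_{n+1}=q_n+\omega+s(p_{n+1}-d)_+. \tag{23}
$$

The fraction of the emitted flux that the noise eventually dephases is

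$$
f(\omega)=\int_0^1\rho(q)\Bigl[1-\exp\Bigl(-4\pi^2\sigma^2\sum_{n\ge1}(p_n-L)_+^2\Bigr)\Bigr]dq. \tag{24}
$$

For $\sigma=\infty$ this is the weight of the orbits that reach $p>L$. A bar denotes the mean over $\Omega$.

**Theorem 3.** *For $0<t<1$,*

$$
\liminf_{h\to0}\bigl\langle(\gamma/\gamma_{\rm cl})^t\bigr\rangle_\omega\ge\overline{f^t},\qquad
\limsup_{h\to0}\bigl\langle|\gamma/\gamma_{\rm cl}-1|\bigr\rangle_\omega\le\sqrt{8(1-\bar f)}. \tag{25}
$$

*In particular:*

*(a) If $l\to0$ and $\epsilon/h\to\infty$, then $\langle|\gamma/\gamma_{\rm cl}-1|\rangle_\omega\to0$.*

*(b) For every $l\ge0$ and $\sigma>0$, $\lim_{s\to\infty}\limsup_{h\to0}\langle|\gamma/\gamma_{\rm cl}-1|\rangle_\omega=0$.*

*(c) Let $s,\sigma>0$, and let $l<k/2\pi$ throughout $\Omega$. For every $\delta>0$ there is $C_\delta$ such that, for small $h$, $C_\delta^{-1}\le\gamma/\gamma_{\rm cl}\le C_\delta$ outside a fraction $\delta$ of $\Omega$.*

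Part (a) gives the classical value sought in Ref. [7]. Part (b) shows that, in a strongly chaotic sea, this value depends neither on where the noise starts nor on the ratio $\epsilon/h$. Part (c) fixes the exponent and the power $h^3$ for a geometry such as $l=0.2$, $k=2$, used in Ref. [7].

*Proof.* We first evaluate $\|\Gamma w\|^2$ at $\zeta=e^{-\eta h-2\pi i\omega}$, and then return to the unit circle.

A family of states $u$ is said to have the limit measure $\mathfrak m$ if $\|u\|^2$ tends to the mass of $\mathfrak m$ and

$$
\langle u,\chi(p)e^{2\pi inq}u\rangle\to\int\chi(p)e^{2\pi inq}\,d\mathfrak m
$$

for all integers $n$ and all continuous $\chi$ of compact support. We use three standard facts about these measures [18].

1. Translations in $q$, and multiplication by $e^{i\varphi(q)/\hbar}$ with smooth $\varphi$, transport $\mathfrak m$ by the corresponding canonical maps.
2. Suppose a uniformly bounded function of $p$ converges locally uniformly to a continuous limit, away from finitely many momenta that carry no mass. Then it multiplies $\mathfrak m$ by the squared modulus of that limit.
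3. Two families with mutually singular limit measures are asymptotically orthogonal.

Since $g'(r)-2r_+$ is bounded, $\Theta(m)-\Theta(m-n)=2\pi ns(p-d)_++O(h)$ for fixed $n$. So $e^{-i\Theta}$ transports $\mathfrak m$ by the twist $q\mapsto q+s(p-d)_+$.

By the factorization of $U_0$ in Appendix A, $Z'$ transports $\mathfrak m$ along the linear rotor and multiplies it by $e^{-2\eta I}$, where $I=p-b\cos2\pi q$. The cutoff at $j_0$ has no effect. Indeed $hj_0\le(d-b)/2$, while the orbits (23) keep $I\ge d-b$.

For almost every $(q,\omega)$, no $p_n$ with $n\ge1$ equals $d$ or $L$ (Appendix C). Fact 2 therefore applies to the moduli of $D$ and $\Gamma$ for almost every $\omega$. The family $v/\sqrt{\gamma_{\rm cl}}$ has the limit measure $\rho(q)dq$ on $p=d$. Hence the limit measure of $\Gamma(Z'D)^{n-1}Z'v/\sqrt{\gamma_{\rm cl}}$ is the image, under $q\mapsto(q_{n-1}+\omega,p_n)$, of

$$
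e^{-2\eta(I_0+\dots+I_{n-1})}\,G_1\cdots G_{n-1}(1-G_n)\,\rho(q)\,dq,\qquad G_i=e^{-4\pi^2\sigma^2(p_i-L)_+^2}. \tag{26}
$$

The map (23) is invertible. The $n$th curve can thus meet the $n'$th, for $n'<n$, only at those $q$ where $p_{n-n'}=d$. These form a null set, so the limit measures are mutually singular.

The series (22) converges geometrically, uniformly in $h$, and $\Gamma\psi$ is negligible by (9). For $E=\Gamma y_+/\sqrt{\gamma_{\rm cl}}$ we conclude that

$$
\|E(e^{-\eta h-2\pi i\omega})\|^2\to f_\eta(\omega)\quad\text{for almost every }\omega, \tag{27}
$$

where $f_\eta$ is the sum over $n$ of the masses (26). As $\eta\downarrow0$, $f_\eta$ increases to a telescoping sum equal to $f$.

The function $E$ is analytic, so $\|E\|^{2t}$ is subharmonic. By (20) it is at most $(\operatorname{Re}W)^t$, which is bounded for each $h$. With $\mathcal K_h$ the Poisson kernel of radius $e^{-\eta h}$, this gives

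$$
\int_\Omega\|E(e^{-\eta h-2\pi i\omega})\|^{2t}d\omega\le\int_0^1(\mathcal K_h*1_\Omega)\,[\operatorname{Re}W(e^{-2\pi i\omega})]^t\,d\omega .
$$

Now $\int_0^1\operatorname{Re}W\,d\omega=W(0)\to1$, and $\mathcal K_h*1_\Omega-1_{\Omega\setminus\mathcal B}\to0$ in $L^{1/(1-t)}$. By Hölder's inequality and (21), the right side is $|\Omega|\langle(\gamma/\gamma_{\rm cl})^t\rangle_\omega+o(1)$. Fatou's lemma, (27), and the limit $\eta\downarrow0$ give the first inequality in (25).

Write $x=\gamma/\gamma_{\rm cl}$. The case $t=1/2$ and the bound (19) give

$$
\langle(\sqrt x-1)^2\rangle_\omega\le2(1-\bar f)+o(1),\qquad\langle(\sqrt x+1)^2\rangle_\omega\le4+o(1).
$$

The Cauchy–Schwarz inequality yields the second inequality in (25).

For (a), an orbit follows $p_n=d+b[\cos2\pi(q+n\omega)-\cos2\pi q]$ until it first exceeds $d$. For irrational $\omega$ and $q\ne0$ it eventually does so, and hence $f=1$.

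For (b), Appendix C shows that $f\to1$ as $s\to\infty$ for every irrational $\omega$.

For (c), a single kick reaches $p>L$ from an interval of angles. Since $\rho$ is analytic and not identically zero, $f>0$, and so $\overline{f^t}\to1$ as $t\to0$. For $x_0>0$, Hölder's inequality gives

$$
\langle x^t\rangle_\omega\le x_0^t+\langle x\rangle_\omega^t\,\langle1_{x>x_0}\rangle_\omega^{1-t}.
$$

Choosing first $t$ and then $x_0$ small proves the lower bound. The upper bound follows from (19) and Markov's inequality. ∎

## VII. Weak noise and partially destroyed localization

When the noise is weak or far from the border, the rate depends on the stationary state of the system without noise. Let $y^0$ be the eigenvector of Sec. III for $\epsilon=0$, and let $\mathcal P(p)=|y^0(p)|^2/\|y^0\|^2$. Its decay rate, caused by the absorber alone, is denoted by $\gamma_{\rm abs}$.

**Theorem 4.** *Let $\mathcal F=\sum_p\mathcal P(p)\Gamma(p)^2$ and $\vartheta=\min(1,\pi\epsilon N)$. For $\omega\notin\mathcal B$,*

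$$
\frac{1-e^{-c/h}}{(1+7N^2\vartheta)^2}\,\mathcal F\le\gamma\le(1+e^{-c/h})(1+7N^2\vartheta)^2\,\mathcal F. \tag{28}
$$

*Proof.* Label the systems with and without noise by 1 and 2, in either order. Put $e=y_1-y_2$ and $u=(D_1-D_2)y_2$. Subtracting the equations (14) gives

$$
(\lambda_1-ZD_1)e=Zu-(\lambda_1-\lambda_2)(y_2-\psi),\qquad|\lambda_1-\lambda_2|\le\|e\|+\|u\|.
$$

By (12) and (13), $\|e\|\le7M\|u\|$ for small $h$.

We have $Y\le\pi N$ on the range of $\Pi$. Therefore $|D_1-D_2|=\Pi(1-e^{-\epsilon^2Y^2/2})\le\vartheta\Gamma$, where $\Gamma$ belongs to the noisy system. Using both orders of the labels, we find

$$
\bigl|\,\|\Gamma y\|-\|\Gamma y^0\|\,\bigr|\le\|e\|\le7M\vartheta\min(\|\Gamma y\|,\|\Gamma y^0\|).
$$

Finally $\|\Gamma y\|^2=(1-e^{-\gamma})\|y\|^2$ and $\|\Gamma y^0\|^2=\mathcal F\|y^0\|^2$. Together with (13), this proves (28). ∎

If $\epsilon N^3\to0$, the two bounds agree asymptotically. We obtain the quadratic law with its coefficient:

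$$
\gamma=[1+o(1)]\Bigl[\gamma_{\rm abs}+\frac{\epsilon^2}{\hbar^2}\sum_{L<p\le p_a}(p-L)^2\,\mathcal P(p)\Bigr]. \tag{29}
$$

For noise of arbitrary strength, let $\mathcal P_{\rm tail}$ be the weight of $\mathcal P$ outside $[-p_a,L]$. Since $\nu\mathcal P_{\rm tail}\le\mathcal F\le\mathcal P_{\rm tail}$,

$$
c\,\nu N^{-4}\,\mathcal P_{\rm tail}\le\gamma\le CN^4\,\mathcal P_{\rm tail}. \tag{30}
$$

Suppose now that the state without noise is localized with length $\xi_{\rm loc}$, in the sense that $\ln(\mathcal P_{\rm tail}/\gamma_{\rm cl})=-[2+o(1)]\,l/\xi_{\rm loc}$. If $l/\xi_{\rm loc}\gg\ln(N/\nu)$, then (30) gives

$$
\ln(\gamma/\gamma_{\rm cl})=-[2+o(1)]\,l/\xi_{\rm loc}. \tag{31}
$$

Thus $\alpha=2$. Reference [7] reached this value by assuming that noise leaves the wave function in $p<L$ nearly unchanged. Theorem 4 removes that assumption, even for strong noise.

## VIII. Discussion and summary

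We have shown that noise in the chaotic sea produces exponential decay of the torus state, and that the plateau of the rate is given by (8). The same number bounds the mean rate for every arrangement of the noise allowed by (7). It also sets the width of the quasienergy fluctuations when decay is suppressed.

For a sharp border, the plateau does not require a sum over exponentially many complex orbits. One complex path gives the exponent, and diffraction at the border gives the prefactor. The role of the chaotic orbits is to carry the emitted flux to the noise, and (25) bounds the error made when some of them fail to do so.

Several restrictions should be kept in mind. The results are asymptotic and concern most rotation numbers, so they do not describe an individual resonant case. At fixed $s$ and $l>0$ we bound the deviation from $\gamma_{\rm cl}$ without computing it. The powers of $N$ are not optimized, so the crossover between (29) and the plateau is not located.

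We have also not proved dynamical localization. Theorems 1–4 do not use it, but (31) takes it as a hypothesis. A proof of localization for the ordinary kicked rotor, at all couplings and for almost all parameters, has recently been announced [19]. Making (31) unconditional would require a quantitative version for the present map.

Finally, the border has width of order $h$. For fixed $\beta$ the map is analytic on the classical scale, and the estimates (9) and (10) fail. It remains to be seen whether a sum rule like (19) survives there, and which complex orbits then replace the single path found here.

## Appendix A: Torus states and their tails

Let $x=b/h$. The functions $\psi_j(q)=e^{ix\sin2\pi q+2\pi ijq}$ form an orthonormal basis, with Fourier coefficients $J_{m-j}(x)$. The operator (3) is

$$
e^{ix\sin2\pi q}\,e^{-i\omega p/\hbar}\,e^{-ix\sin2\pi q}=e^{-i\omega p/\hbar}\exp[2ix\sin\pi\omega\,\cos(2\pi q+\pi\omega)].
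$$

In the coordinate $q+(\omega+1)/2$ this equals $e^{-i\omega p/\hbar}e^{-iV/\hbar}$, with $k=4\pi b\sin\pi\omega$. The shift commutes with every function of $p$.

In the integral $J_m(x)=\int_{-\pi}^{\pi}e^{ix\sin t-imt}dt/2\pi$, move the contour by $t\to t-i\mu$. For $m=d/h+r$ this gives

$$
J_m(x)=e^{-S/h-\mu r}\int_{-\pi}^\pi\frac{dt}{2\pi}\,e^{-\sqrt{d^2-b^2}\,(1-\cos t)/h}\cos\Bigl[\frac dh(\sin t-t)-rt\Bigr].
$$

The cosine is $1+O(t^6/h^2+r^2t^2)$. Laplace's method yields, uniformly in $r\in\mathbb Z$,

$$
|J_m(x)|\le C\Lambda e^{-\mu r},\qquad J_m(x)=\Lambda e^{-\mu r}[1+O(h(1+r^2))]. \tag{A1}
$$

Because $|J_{-m}|=|J_m|$, the part of $\psi$ in $|p|>L$ has norm at most $C\Lambda e^{-\mu l/h}\le C\Lambda h^2$. Together with $|1-e^{-i\Theta}-i\Theta|\le\Theta^2/2$, this proves (9).

Split $1-D=E_\uparrow+E_\downarrow$, where $E_\downarrow$ projects onto $p<-p_a$. We have $|E_\uparrow|\le2$ everywhere, and $|E_\uparrow|\le\Theta$ for $r\le0$. Since $B>\mu$, the sum $\sum_r|E_\uparrow|e^{-2\mu r}$ is bounded.

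Let $P_{\le j}$ project onto the $\psi_i$ with $i\le j$. Estimating Hilbert–Schmidt norms by (A1), we find

$$
\bigl\||E_\uparrow|^{1/2}P_{\le j}\bigr\|\le C\Lambda e^{\mu j},\qquad\|E_\downarrow(1-P_-)\|\le C\Lambda e^{-\mu/h}.
$$

Since $\Lambda e^{\mu j_0}\le Ce^{-S/2h}$, the first bound in (10) follows. For the second, use

$$
\|P_{\le j_0}v\|\le\bigl\||E_\uparrow|^{1/2}P_{\le j_0}\bigr\|\,\bigl\||E_\uparrow|^{1/2}\psi\bigr\|+\|E_\downarrow\psi\|.
$$

## Appendix B: Dwell time of the scattered probability

We prove (18). Let $K=K_T=\sum_{n=0}^{T-1}\Phi^n(Q)$ with $T\ge1$, and put $x=\operatorname{tr}QK\ge1$. Then $K=\Phi(K)+H$, where $H=Q-\Phi^T(Q)$. Because $0\le\Phi^T(Q)\le1$, we have $\|H\|\le1$, $H\le Q$ and $QHQ\ge0$.

With $K'=UKU^\dagger$, the averaged step is

$$
\Phi(K)_{mm'}=c_{mm'}K'_{mm'},\qquad c_{mm'}=\Pi_m\Pi_{m'}e^{-\epsilon^2(Y_m-Y_{m'})^2/2}.
$$

Therefore

$$
\sum_{m,m'}(1-c_{mm'}^2)|K'_{mm'}|^2=\operatorname{tr}[K^2-\Phi(K)^2]=\operatorname{tr}H[K+\Phi(K)]\le2x.
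$$

Put $\delta=\sqrt{2x/\nu}\ge1$, and let $hm>L$. Then $1-c_{mm'}^2\ge\nu$ for all $m'\ne m$. So the off-diagonal part of row or column $m$ has norm at most $\delta$ for $K'$, and at most $\delta+1$ for $K$. On the diagonal, $K'_{mm}\le K_{mm}$ if $hm\le p_a$, and $K'_{mm}\le\delta$ if $hm>p_a$.

For $t\ge1$, the $(m+t,m)$ element of $K'U=UK$ now gives

$$
|K_{mm}-K'_{m+t,m+t}|\,|J_t(\kappa)|\le2\delta+1,\qquad\kappa=k/(2\pi h).
$$

We have $\sum_tJ_t(\kappa)^2=1$, $\sum_tt^2J_t(\kappa)^2=\kappa^2/2$ and $J_0(\kappa)\to0$. Hence some $t\in[1,\kappa]$ has $J_t(\kappa)^2\ge1/(5\kappa)$.

At most $N$ steps of this size lead from $m$ to the absorber, so $K_{mm}\le CNh^{-1/2}\delta$. Summing over $m$ and using $1/h\le N$ gives $x\le CN^{5/2}\sqrt{x/\nu}$. Thus $x\le x_*:=CN^5/\nu$ for every $T$.

By (17), $\operatorname{tr}\Xi(K_T)\le\operatorname{tr}Q\Phi(K_T)\le x_*$, and so $\Xi(K_T)\le x_*Q$. Since $1-AA^\dagger=\Gamma^2\ge\nu Q$,

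$$
K_{T+1}=Q+\Phi(K_T)\le AK_TA^\dagger+\frac{1+x_*}{\nu}(1-AA^\dagger).
$$

Induction from $K_0=0$ gives $K_T\le(1+x_*)/\nu$. The rank of $K_T$ is at most $N$, and (18) follows.

## Appendix C: Classical orbits leaving the border

We first show that each level set of $p_n(q,\omega)$, for $n\ge1$, has measure zero. Once we specify at which steps the twist acts, (23) makes $p_n$ an entire function of $(q,\omega)$. At $\omega=0$ this function has $\partial_\omega p_n=-2\pi nb\sin2\pi q$, so it is not constant. There are finitely many specifications for each $n$, which proves the claim.

Next we show that $f\to1$ as $s\to\infty$ for irrational $\omega$. We justify the random-phase approximation [20] for finitely many steps, by the usual device of cutting stretched curves into pieces.

Call a step with $p_n>d$ a *visit*. Call a family of probability measures, indexed by $s\to\infty$, *flat at height $p_*\ge d$* if two conditions hold. Its members lie on graphs over $0\le q<1$ that tend to $p=p_*$ in $C^1$. Their densities in $q$ converge in $L^1$. The initial measure $\rho(q)dq$ is flat at height $d$.

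We claim that, for any flat family, the momenta at the first $j$ visits converge in law to those of the process in which $q$ is redrawn uniformly and independently after each visit. The proof is by induction on $j$, the case $j=0$ being empty.

For all but countably many $q$, the orbit of $(q,p_*)$ has a first visit at a finite time $n$, with $p_i<d$ for $0<i<n$ and $\partial_qp_n\ne0$. Discarding an arbitrarily small probability, we restrict to finitely many closed intervals on which these conditions hold with fixed $n$. They then hold on the actual graph for large $s$. With another arbitrarily small error, we replace the densities by one continuous positive density.

On such an interval $\partial_qq_n=1+s\,\partial_qp_n$. Cut the interval where $q_n$ is an integer. Each piece has length $O(1/s)$. Apart from the two end pieces, each is mapped onto a full graph of slope $O(1/s)$, and the relative variation of the Jacobian on it tends to zero.

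The normalized image of the piece containing a given $q$ is therefore flat at height $\lim_s p_n(q)$, with uniform limiting density. Applying the induction hypothesis to it and integrating over $q$ proves the claim.

In the limiting process there are almost surely infinitely many visits. After each one, independently and with probability $1/3$, the next step raises $p$ by at least $b\sin\pi\omega$ and is again a visit. Arbitrarily long runs of such steps occur, so the process almost surely exceeds any level $L'>L$. By the claim, the $\rho$-weight of the orbits that exceed $L'$ tends to 1. Hence

$$
\liminf_{s\to\infty}f\ge1-e^{-4\pi^2\sigma^2(L'-L)^2},
$$

and we let $L'\to\infty$.
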